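\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The codes of the Desarguesian ovoids are shortening-optimal]{The codes of the Desarguesian ovoids\\are shortening-optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feng, Kiermaier, Lin, and Schmidt obtained a length-optimal code $C_O$ with parameters $[q^3+1,8,q^3-q^2-q]_q$ from the Desarguesian (partial) ovoid in $\PG(7,q)$. They conjectured that, for $q\ge 3$, this code is also shortening-optimal and puncturing-optimal. We prove the first of these two assertions: there is no $[q^3+2,9,q^3-q^2-q]_q$ code for any $q\ge 3$. For $q\ge 5$ our bound also covers nonlinear codes. We then show that every code with the parameters of $C_O$ whose weights are divisible by $q$ has the weight distribution of $C_O$, comes from a complete partial ovoid of $W(7,q)$, and cannot be extended to a $[q^3+2,8,q^3-q^2-q+1]_q$ code. The second assertion of the conjecture remains open in general.
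\end{abstract}

\maketitle

\section{Introduction}

By an $[n,k,d]_q$ \emph{code} we mean a linear code over $\mathbb{F}_q$ of length $n$, dimension $k$, and minimum distance at least $d$. Such a code is \emph{$q$-divisible} if all of its weights are multiples of $q$. Following Dodunekov and Simonis~\cite{DS}, we call a code with parameters $[n,k,d]_q$
\begin{itemize}
\item \emph{length-optimal} if there is no $[n-1,k,d]_q$ code;
\item \emph{dimension-optimal} if there is no $[n,k+1,d]_q$ code;
\item \emph{$S$-optimal} (shortening-optimal) if there is no $[n+1,k+1,d]_q$ code;
\item \emph{$P$-optimal} (puncturing-optimal) if there is no $[n+1,k,d+1]_q$ code.
\end{itemize}
Length-optimality implies dimension-optimality, but it implies neither of the last two properties. A code having all of these properties is \emph{strongly optimal}.
\par
Write $\N$ for the norm from $\mathbb{F}_{q^3}$ to $\mathbb{F}_q$, identify $\mathbb{F}_q^8$ with $\mathbb{F}_q\times\mathbb{F}_{q^3}\times\mathbb{F}_{q^3}\times\mathbb{F}_q$, and consider the point set
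\[
O=\{\langle(1,x,x^{q+q^2},\N(x))\rangle:\,x\in\mathbb{F}_{q^3}\}\cup\{\langle(0,0,0,1)\rangle\}
\]
in $\PG(7,q)$. Its points are pairwise nonperpendicular with respect to a symplectic polarity, so $O$ is a \emph{partial ovoid} of $W(7,q)$. For even $q$ it is Kantor's Desarguesian ovoid of $Q^+(7,q)$~\cite{Kantor}. Feng, Kiermaier, Lin, and Schmidt~\cite{FKLS} computed the hyperplane sections of $O$ and proved that the associated $[q^3+1,8,q^3-q^2-q]_q$ code $C_O$ is length-optimal. From tables of codes they deduced $S$-optimality for $q\in\{3,4,5\}$ and $P$-optimality for $q\in\{3,4\}$, and they conjectured that $C_O$ is strongly optimal whenever $q\ge 3$~\cite[Conjecture~1]{FKLS}. The hyperplane sections of $O$ have recently been studied further by Pavese~\cite{Pavese}, but we know of no later progress on the conjecture.
\par
In this paper we prove that $C_O$ is $S$-optimal for all $q\ge 3$, which is one of the two assertions contained in the conjecture. The tool is Levenshtein's bound of degree five~\cite{Lev}, which for the relevant parameters is smaller than $q^9$ by only about $q^8$. The same bound shows that, for $q\ge 5$, the code $C_O$ stays dimension-optimal after deleting up to $q-1$ coordinates. The range that follows from~\cite{FKLS} is $\lfloor(q-3)/2\rfloor$.
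\par
We do not settle the other assertion, $P$-optimality, but we reduce it to a question of divisibility. We show that a $q$-divisible code with the parameters of $C_O$ has the same weight distribution as $C_O$ and comes from a complete partial ovoid of $W(7,q)$. This is a partial converse of the main results of~\cite{FKLS}. We also show that no such code is a puncturing of a counterexample to $P$-optimality.
\par
Section~2 collects the known results that we need. In Section~3 we establish $S$-optimality. Section~4 deals with arbitrary codes having the parameters of $C_O$, and Section~5 contains our partial results on $P$-optimality.

\section{The code $C_O$ and the linear programming bound}

The code $C_O$ is generated by a matrix whose columns represent the points of $O$. We use the following facts about it.
\begin{thm}[{\cite[Thm.~4.1, Cor.~4.4, and Thm.~4.5]{FKLS}}]\label{thm:known}
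The code $C_O$ is a length-optimal $[q^3+1,8,q^3-q^2-q]_q$ code. It is strongly optimal for $q\in\{3,4\}$. Its nonzero weights are distributed as follows:
\[
\begin{array}{cc}
\toprule
\text{weight} & \text{multiplicity}\\
\midrule
q^3-q^2-q & \frac12q^3(q^3+1)(q-1)^2\\[3pt]
q^3-q^2 & q(q^6-1)\\[3pt]
q^3-q^2+q & \frac12q^3(q^3-1)(q^2-1)\\[3pt]
q^3 & (q^3+1)(q-1)\\
\bottomrule
\end{array}
\]
\end{thm}
\par
Let $K_0,K_1,\dots,K_n\in\mathbb{R}[x]$ be the Krawtchouk polynomials for length $n$ and alphabet size $q$. They are determined by $K_{-1}=0$, $K_0=1$, $K_1=(q-1)n-qx$, and
\begin{equation}\label{eqn:rec}
K_1K_i=(i+1)K_{i+1}+i(q-2)K_i+(q-1)(n-i+1)K_{i-1}.
\end{equation}
We recall some standard facts from~\cite{Delsarte,MS}. We have $K_i(0)=\binom ni(q-1)^i$. For $i+j\le n$, the product $K_iK_j$ is a nonnegative combination of $K_0,\dots,K_{i+j}$, in which the coefficient of $K_0$ is $K_i(0)$ if $i=j$ and is zero otherwise. If $C$ is linear and $A'_j$ is the number of words of weight $j$ in $C^\perp$, then the MacWilliams identities read
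\begin{equation}\label{eqn:macw}
\sum_{c\in C}K_j(\wt(c))=|C|\,A'_j.
\end{equation}
\begin{thm}[Delsarte~\cite{Delsarte}]\label{thm:lp}
Suppose that $f=\sum_if_iK_i$ satisfies $f_0>0$, $f_i\ge 0$ for all $i$, and $f(w)\le 0$ for $w=d,\dots,n$. Then a $q$-ary code of length $n$ and minimum distance at least $d$ has at most $f(0)/f_0$ words.
\end{thm}
\par
The next lemma is Levenshtein's bound~\cite{Lev} in degrees three and five (see also~\cite{BDS}). We include a proof, since we want hypotheses that are easy to check.
\begin{lemma}\label{lem:lev}
Let $e\in\{1,2\}$ and $n\ge 2e+1$. Put $\lambda=K_1(d)$, and suppose that $\lambda>e(q-2)$ and that
\[
\gamma=-\frac{K_0(d)+\dots+K_e(d)}{K_{e+1}(d)}
\]
is defined and positive. Then every $q$-ary code $C$ of length $n$ and minimum distance at least $d$ satisfies
\[
|C|\le\sum_{i=0}^e\binom ni(q-1)^i+\gamma\binom n{e+1}(q-1)^{e+1}.
\]
\end{lemma}
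\begin{proof}
The polynomial $G=K_0+\dots+K_e+\gamma K_{e+1}$ vanishes at $d$. Since $K_1-\lambda=q(d-x)$, we can write $G=(K_1-\lambda)g$ with $g=g_0K_0+\dots+g_eK_e$. Expanding by~\eqref{eqn:rec} and comparing the coefficients of $K_{e+1}$, $K_e$, and $K_0$ gives
\[
(e+1)g_e=\gamma,\qquad e\,g_{e-1}=1+(\lambda-e(q-2))g_e,\qquad \lambda g_0=(q-1)ng_1-1.
\]
The first two equations show that $g_e>0$ and $g_{e-1}>1/e$. If $e=2$, the third one then gives $g_0>0$. Hence $f=Gg$ is a nonnegative combination of Krawtchouk polynomials, and
\[
f_0=\sum_{i=0}^eg_iK_i(0)=g(0)>0.
\]
Moreover $f=q(d-x)g^2$ is nonpositive for $x\ge d$. Theorem~\ref{thm:lp} gives $|C|\le G(0)$, as required.
\end{proof}

\section{The $S$-optimality of $C_O$}

Our main result is a consequence of the following bound, in which $C$ need not be linear.
\begin{thm}\label{thm:S}
Let $q\ge 5$, and let $C$ be a $q$-ary code of length $n=q^3+2$ and minimum distance at least $q^3-q^2-q$. Then
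\begin{equation}\label{eqn:Sbound}
|C|\le 1+n(q-1)+\binom n2\left((q-1)^2+\frac{q^2(q-1)^3(2q+1)}{q^3-q^2-4q+1}\right)<q^9.
\end{equation}
\end{thm}
\begin{proof}
Put $d=q^3-q^2-q$ and $D=q^3-q^2-4q+1$, and note that $D>0$. From~\eqref{eqn:rec} we obtain
\[
K_1(d)=q^2+2q-2,\qquad K_2(d)=2q^3-2q+1,\qquad K_3(d)=-\tfrac13q^3D.
\]
Thus $K_0(d)+K_1(d)+K_2(d)=q^2(2q+1)$, and Lemma~\ref{lem:lev} applies with $e=2$ and $\gamma=3(2q+1)/(qD)$. Since $\binom n3=\frac13q^3\binom n2$, this gives the first inequality.
\par
For the second inequality, we use the identity
\[
(2q^3-3q^2+8q+3)D-q^2(q-1)^3(2q+1)=8q^3-37q^2-4q+3,
\]
whose right hand side is positive for $q\ge 5$. Together with $1+n(q-1)\le\binom n2$, it shows that the middle term of~\eqref{eqn:Sbound} is less than
\[
\binom n2(2q^3-2q^2+6q+5)=(q^3+2)(q^3+1)\left(q^3-q^2+3q+\tfrac52\right).
\]
For $q\ge 5$ the three factors on the right have sum less than $3q^3$. By the inequality of arithmetic and geometric means, their product is less than $q^9$.
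\end{proof}
\par
Theorem~\ref{thm:known} covers $q\in\{3,4\}$, so we arrive at the main result.
\begin{corollary}\label{cor:S}
For every prime power $q\ge 3$, there is no $[q^3+2,9,q^3-q^2-q]_q$ code. In other words, $C_O$ is $S$-optimal for all $q\ge 3$.
\end{corollary}
\par
The restriction on $q$ is necessary, since there is a $[10,9,2]_2$ code. Table~\ref{tab:small} shows how narrow the margin in~\eqref{eqn:Sbound} is.
\begin{table}[htbp]
\centering
\caption{The bound of Theorem~\ref{thm:S} for small $q$}
\label{tab:small}
\begin{tabular}{llrr}
\toprule
$q$ & excluded code & bound on $|C|$ & $q^9$\\
\midrule
$5$ & $[127,9,95]_5$ & $1867013$ & $1953125$\\[3pt]
$7$ & $[345,9,287]_7$ & $37422275$ & $40353607$\\[3pt]
$8$ & $[514,9,440]_8$ & $124451701$ & $134217728$\\[3pt]
$9$ & $[731,9,639]_9$ & $360053757$ & $387420489$\\
\bottomrule
\end{tabular}
\end{table}
\par
We now turn to the punctured codes of $C_O$.
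\begin{thm}\label{thm:punct}
Let $q\ge 5$ and $0\le t\le q-1$. Then a $q$-ary code of length $q^3+1-t$ and minimum distance at least $q^3-q^2-q-t$ has fewer than $q^9$ words. In particular, deleting any $t$ coordinates of $C_O$ gives a dimension-optimal code.
\end{thm}
\begin{proof}
By puncturing further, we may assume that $t=q-1$. Then $n=q^3-q+2$ and $d=q^3-q^2-2q+1$. Put $E=2q^4-4q^3-7q^2+8q-2$, which is positive. From~\eqref{eqn:rec} we obtain
\[
K_1(d)=q^2+2q-2,\qquad K_2(d)=\tfrac12(4q^3+q^2-5q+2),\qquad K_3(d)=-\tfrac16q(q+1)E.
\]
Thus $K_0(d)+K_1(d)+K_2(d)=\frac12q(q+1)(4q-1)$, and Lemma~\ref{lem:lev} applies with $e=2$ and $\gamma=3(4q-1)/E$. Using $1+n(q-1)\le\binom n2$, we find that the number of words is at most
\[
\binom n2\left(1+(q-1)^2+\frac{(q^3-q)(q-1)^3(4q-1)}{E}\right).
\]
The fraction is less than $2q^3-(q-3)^2$, because the difference, multiplied by $E$, equals
\[
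3q^6-9q^5-25q^4-4q^3+106q^2-83q+18,
\]
which is positive for $q\ge 5$. The number of words is therefore less than
\[
(q^3-q+2)(q^3-q+1)\left(q^3+2q-\tfrac72\right).
\]
These three factors have sum less than $3q^3$, so their product is less than $q^9$.
\end{proof}

\section{The codes with the parameters of $C_O$}

From now on we assume that $q\ge 3$. This section is devoted to the following result, which applies in particular to $q$-divisible codes.
\begin{thm}\label{thm:rigid}
Let $C$ be a $[q^3+1,8,q^3-q^2-q]_q$ code that has no weight strictly between $q^3-q^2$ and $q^3-q^2+q$.
\begin{enumerate}
\item[(i)] The code $C$ has the same weight distribution as $C_O$, and $C^\perp$ has minimum distance at least $5$.
\item[(ii)] The columns of a generator matrix of $C$ represent a complete partial ovoid $\mathcal{P}$ of a symplectic polar space $W(7,q)$. For a point $v$, we have $|v^\perp\cap\mathcal{P}|=1$ if and only if $v\in\mathcal{P}$, and $|v^\perp\cap\mathcal{P}|=q^2+q+1$ if and only if $v\notin\mathcal{P}$ lies on a line joining two points of $\mathcal{P}$.
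\end{enumerate}
\end{thm}
\par
The proof has three steps. We first use two-dimensional subcodes to control the words of very large weight. We then show that the quartic polynomial vanishing on the weights of $C_O$ gives a tight linear programming inequality, which yields (i). Finally we construct the polarity in (ii) by the product argument behind Segre's lemma of tangents~\cite{Segre}.
\par
The first two steps are needed again in Section~5, so we work slightly more generally. Let $\varepsilon\in\{0,1\}$ and $n=q^3+1+\varepsilon$, and let $C$ be an $[n,8,q^3-q^2-q+\varepsilon]_q$ code. For $c\in C$, let $\nu(c)$ be the number of zero entries of $c$, and put
\[
z(c)=\nu(c)-q^2-1=q^3-q^2+\varepsilon-\wt(c).
\]
Thus $\nu(c)\le q^2+q+1$ and $z(c)\le q$ for $c\ne 0$. Let $R\subset C$ contain exactly one nonzero word from each one-dimensional subspace. By a \emph{pencil} we mean the set of the $q+1$ elements of $R$ in a two-dimensional subcode.
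\begin{lemma}\label{lem:pencil}
Let $c_1,c_2$ be distinct elements of a pencil $L$, and let $t$ be the number of their common zero entries. Then
\begin{equation}\label{eqn:pencil}
\sum_{c\in L}\nu(c)=n+qt.
\end{equation}
Moreover $\nu(c_1)+\nu(c_2)\ge 2+\varepsilon+qt$, with equality if and only if $\nu(c)=q^2+q+1$ for all other $c\in L$.
\end{lemma}
\begin{proof}
In $t$ coordinates all $q+1$ elements of $L$ vanish, and in each other coordinate exactly one of them does. This proves~\eqref{eqn:pencil}. The elements other than $c_1,c_2$ contribute at most $(q-1)(q^2+q+1)=q^3-1$ to the sum, which proves the rest.
\end{proof}
\par
Define the polynomials
\[
u(z)=z(z-q)(z+q),\qquad h(z)=(z+q^2-1)\,u(z).
\]
For integers $z$ with $-q^2-1\le z\le q$, we have
\begin{equation}\label{eqn:sign}
h(z)\le 0\quad\text{unless}\quad -q<z<0\quad\text{or}\quad z\le -q^2.
\end{equation}
The last case corresponds to $\nu\le 1$, and there we have
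\begin{equation}\label{eqn:extreme}
h(-q^2)=q^4(q^2-1)<3q^6,\qquad h(-q^2-1)=2(q^2+1)(q^4+q^2+1)<3q^6.
\end{equation}
\begin{lemma}\label{lem:moments}
If $\varepsilon=1$, then
\begin{equation}\label{eqn:sum1}
\sum_{c\in R}h(z(c))>2(q-1)q^9.
\end{equation}
If $\varepsilon=0$, then
\begin{align}
\sum_{c\in R}h(z(c))&\ge q^4(q^3+1)(q^2-1),\label{eqn:sum0}\\
\sum_{c\in R}(h+u)(z(c))&\ge 0,\label{eqn:tight}
\end{align}
and equality in~\eqref{eqn:tight} forces $A'_1=A'_2=A'_3=A'_4=0$.
\end{lemma}
\begin{proof}
Put $P_j(z)=j!\,q^{-j}K_j(q^3-q^2+\varepsilon-z)$. Then~\eqref{eqn:rec} becomes
\[
zP_j=P_{j+1}+\frac{j(q-2)-q+1+\varepsilon}{q}\,P_j+\frac{j(n-j+1)(q-1)}{q^2}\,P_{j-1}.
\]
Starting from $P_0=1$, this recursion gives $u=P_3+\sum_{j\le 2}u_jP_j$ and $h=P_4+\sum_{j\le 3}h_jP_j$ with the following coefficients:
\[
\begin{array}{ccc}
\toprule
 & \varepsilon=0 & \varepsilon=1\\
\midrule
u_2 & -3/q & 0\\[3pt]
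u_1 & (q-1)(2q-1) & (q-1)(2q-1)\\[3pt]
u_0 & -(q-1)(q^2-q+1)/q & -(q-1)^2(q-2)/q\\
\midrule
h_3 & q^2+1-8/q & q^2+1-4/q\\[3pt]
h_2 & 5q^2-9q+1-3/q+12/q^2 & (q-1)(5q-1)\\[3pt]
h_1 & (q-1)(2q^3-q^2-3q-6) & (q-1)^2(2q^2+q-2+2/q)\\[3pt]
h_0 & (q-1)^2(q^2-q+1) & (q-1)^2(q^4+q^3+2q^2-2q+2)/q^2\\
\bottomrule
\end{array}
\]
Since $q\ge 3$, the coefficients of $P_1,\dots,P_4$ in $h$ and in $h+u$ are positive. Let $f$ be one of these two polynomials, let $f_0$ be its coefficient of $P_0$, and let $z_0=q^3-q^2+\varepsilon$ be the value of $z$ at the zero word. From~\eqref{eqn:macw} we obtain
\[
(q-1)\sum_{c\in R}f(z(c))\ge q^8f_0-f(z_0),
\]
with equality if and only if $A'_1=A'_2=A'_3=A'_4=0$.
\par
For $\varepsilon=0$ we have $u(z_0)=q^4(q-1)(q^2-q-1)(q^2-q+1)$ and $h(z_0)=(q^3-1)u(z_0)$. Hence the right hand side is zero for $f=h+u$, and it equals $(q-1)q^4(q^3+1)(q^2-1)$ for $f=h$. For $\varepsilon=1$ and $f=h$ it equals
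\[
(q-1)^2q^3(2q^6+2q^5-5q^4+3q^3+q^2-2q-1),
\]
which exceeds $2(q-1)^2q^9$.
\end{proof}
\par
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Here $\varepsilon=0$, and the hypothesis says that no word satisfies $-q<z(c)<0$.
\par
Suppose that $\nu(c_0)=0$ for some $c_0\in R$. By Lemma~\ref{lem:pencil}, all other $c\in R$ have $\nu(c)\ge 2$. Then~\eqref{eqn:sign} and~\eqref{eqn:extreme} show that the sum in~\eqref{eqn:sum0} is less than $3q^6$, a contradiction. Therefore each $c\in R$ satisfies $-q^2\le z(c)\le -q$ or $0\le z(c)\le q$. On both intervals the polynomial
\[
h+u=(z+q^2)(z+q)z(z-q)
\]
is nonpositive. Hence every term in~\eqref{eqn:tight} vanishes. It follows that $C^\perp$ has minimum distance at least $5$ and that each nonzero weight of $C$ is one of the four weights in Theorem~\ref{thm:known}. The identities~\eqref{eqn:macw} for $j=0,1,2,3$ determine the four multiplicities, because $K_j$ has degree $j$. The same argument applies to $C_O$, so (i) follows.
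\par
Let $x_1,\dots,x_n\in\mathbb{F}_q^8$ be the columns of a generator matrix, and identify the words of $C$ with the linear forms on $\mathbb{F}_q^8$. By (i), any four columns are independent, so they represent a set $\mathcal{P}$ of $n$ distinct points. Also by (i), exactly $n$ elements of $R$ have $\nu=1$. By Lemma~\ref{lem:pencil}, no two of them have a common zero entry. So for each $i$ there is a linear form $T_i$ that vanishes at $x_i$ and at no other column. Multiplying $T_i$ by $a\in\mathbb{F}_q^*$ multiplies $\prod_{l\ne i}T_i(x_l)$ by $a^{q^3}=a$. We may therefore assume that this product is $1$ for each $i$.
\par
Let $i\ne j$. The pair $T_i,T_j$ gives equality in Lemma~\ref{lem:pencil}, so for each $a\in\mathbb{F}_q^*$ the form $T_i-aT_j$ vanishes at exactly $q^2+q+1$ columns. None of these is $x_i$ or $x_j$. Since $q^2+q+1$ is odd, we get
\[
\frac{T_j(x_i)}{T_i(x_j)}=\prod_{l\ne i,j}\frac{T_i(x_l)}{T_j(x_l)}=\prod_{a\in\mathbb{F}_q^*}a^{q^2+q+1}=-1.
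\]
Thus $T_i(x_j)=-T_j(x_i)$ for all $i,j$. If $\sum_ia_ix_i=0$, then $\sum_ia_iT_i$ consequently vanishes at every $x_j$ and is the zero form. Hence there is a bilinear form $B$ on $\mathbb{F}_q^8$ with $B(x_i,\cdot)=T_i$ for all $i$. It is alternating, because its Gram matrix on the spanning set $x_1,\dots,x_n$ is skew-symmetric with zero diagonal.
\par
Suppose that $B$ is degenerate. Factoring out the radical gives $q^3+1$ pairwise nonperpendicular points of $W(2m-1,q)$ for some $m\le 3$. A partial ovoid of this space has at most $q^m+1$ points, so we obtain an ovoid of $W(5,q)$. By a theorem of Thas~\cite{Thas}, no such ovoid exists. Hence $B$ is nondegenerate, and $\mathcal{P}$ is a partial ovoid of the corresponding polar space. It is complete, because every hyperplane meets $\mathcal{P}$.
\par
The hyperplanes $x_i^\perp$ are the $n$ hyperplanes meeting $\mathcal{P}$ in one point. We saw above that $(x_i-ax_j)^\perp$ meets $\mathcal{P}$ in $q^2+q+1$ points for $i\ne j$ and $a\ne 0$. As any four columns are independent, there are $\binom n2(q-1)$ distinct points $\langle x_i-ax_j\rangle$ of this kind. By (i), this is the total number of hyperplanes containing $q^2+q+1$ points of $\mathcal{P}$, which completes the proof of (ii).
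\end{proof}

\section{The $P$-optimality of $C_O$}

We now show that a counterexample to $P$-optimality must be far from divisible. The count of residues in the proof is the one familiar from the extension theorem of Hill and Lizak~\cite{HL}.
\begin{thm}\label{thm:P}
Let $q\ge 3$, and suppose that $C$ is a $[q^3+2,8,q^3-q^2-q+1]_q$ code.
\begin{enumerate}
\item[(i)] More than $4q^4(q-1)^2$ words of $C$ have weight strictly between $q^3-q^2+1$ and $q^3-q^2+q+1$.
\item[(ii)] The nonzero weights of $C$ meet at least three residue classes modulo $q$.
\end{enumerate}
\end{thm}
\begin{proof}
We use the notation of Section~4 with $\varepsilon=1$. Let $W$ be the set of $c\in R$ with $-q<z(c)<0$. By Lemma~\ref{lem:pencil}, at most one $c\in R$ has $\nu(c)\le 1$. Combining~\eqref{eqn:sign}, \eqref{eqn:extreme}, and~\eqref{eqn:sum1} gives
\begin{equation}\label{eqn:window}
\sum_{c\in W}h(z(c))>2(q-1)q^9-3q^6.
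\end{equation}
For $-q<z<0$ we have $0<u(z)\le 2q^3/(3\sqrt3)$, and so $h(z)<\frac25q^5$. Therefore $|W|>4(q-1)q^4$, which is (i).
\par
Since $C_O$ is length-optimal, the minimum distance of $C$ is exactly $q^3-q^2-q+1$. So $z(c)=q$ for some $c\in R$. Let $S$ be the set of $c\in R$ with $z(c)\not\equiv 0\pmod q$. If (ii) fails, there is an integer $r$ with $z(c)\equiv r\pmod q$ for all $c\in S$. From~\eqref{eqn:pencil} we find that every pencil $L$ satisfies
\[
r\,|L\cap S|\equiv\sum_{c\in L}z(c)\equiv 1\pmod q.
\]
Hence there is a fixed $j\in\{1,\dots,q-1\}$ such that $|L\cap S|\equiv j\pmod q$ for all $L$.
\par
Each element of $R$ lies in $\theta=(q^7-1)/(q-1)$ pencils. Those through an element outside $S$ contain exactly $j$ elements of $S$, so $|S|=j\theta$. If $j\ge 2$, then the same holds for the pencils through an element of $S$. This gives $|S|=1+(j-1)\theta$, a contradiction. Thus $j=1$, $r\equiv 1\pmod q$, and $|S|=\theta$. Every $c\in W$ now lies in $S$ and has $z(c)=1-q$. Since $h(1-q)=q(q-1)^2(2q-1)$, the left hand side of~\eqref{eqn:window} is at most
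\[
\theta q(q-1)^2(2q-1)<2(q-1)q^9-(q-1)q^8.
\]
This contradicts~\eqref{eqn:window} and proves (ii).
\end{proof}
\par
Appending a coordinate to a $q$-divisible code produces only weights congruent to $0$ or $1$ modulo $q$. Theorems~\ref{thm:rigid} and~\ref{thm:P} therefore have the following consequence.
\begin{corollary}\label{cor:P}
No code satisfying the hypothesis of Theorem~\ref{thm:rigid} can be obtained by puncturing a $[q^3+2,8,q^3-q^2-q+1]_q$ code.
\end{corollary}
\par
Without any assumption on the weights, we can prove only the following. The $P$-optimality of $C_O$ is the same statement for $j=1$.
\begin{thm}
Let $q\ge 3$. There is no $[q^3+1+j,8,q^3-q^2-q+j]_q$ code with $j>q/2$.
\end{thm}
\begin{proof}
By puncturing, we may assume that $j=\lfloor q/2\rfloor+1$. Shortening such a code gives at least $q^7$ words of length $n=q^3+j$ with minimum distance at least $d=q^3-q^2-q+j$. We have $K_1(d)=q^2-j$ and $K_2(d)=-\frac12(j-1)(2q^2-j)$. Thus Lemma~\ref{lem:lev} applies with $e=1$ and
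\[
\gamma=\frac{2(q^2+1-j)}{(j-1)(2q^2-j)}\le\frac1{j-1}\le\frac2{q-1}.
\]
It gives $q^7\le 1+(q-1)n^2\le 1+(q-1)(q^3+q)^2$, which is false.
\end{proof}
\par
By Corollary~\ref{cor:S}, what remains of \cite[Conjecture~1]{FKLS} is the $P$-optimality of $C_O$ for $q\ge 5$. By Corollary~\ref{cor:P}, it would follow from a positive answer to the following question.
\begin{problem}
Is every $[q^3+1,8,q^3-q^2-q]_q$ code $q$-divisible?
\end{problem}

\end{document}
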